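\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[A short proof for Morita enveloping actions]
{A Short Proof of the Existence and Uniqueness of Morita Enveloping Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadie proved that every partial action of a locally compact group $G$ on a
$C^*$-algebra has a Morita enveloping action, unique up to Morita equivalence.
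We give a short proof that uses no Fell bundles and constructs no $C^*$-norm.
The partial action is the restriction of a continuous action on a larger
algebra $N$ to a subalgebra, which need not be an ideal, and the Morita
enveloping action is found inside $N\otimes\mk(L^2(G))$.
\par The same construction yields Takai duality for partial actions and the
Morita equivalence of the reduced crossed products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The theory of partial actions on $C^*$-algebras goes back to \cite{excirc},
\cite{mc} and \cite{extwist}. Its basic examples are the restrictions of global
actions to ideals. Not every partial action is of this kind, but the main
theorem of Abadie's paper \cite{ab} says that every one is, up to Morita
equivalence. More precisely, each partial action $\al$ of a locally compact
group $G$ on a $C^*$-algebra $A$ is Morita equivalent to the restriction of a
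continuous action $\beta$ to an ideal whose translates have dense span, and
$\beta$ is unique up to Morita equivalence \cite[7.3 and 7.6]{ab}. One calls
$\beta$ a Morita enveloping action of $\al$. In this paper we give a short
proof of that theorem, for arbitrary $G$ and $A$.

The proofs known to us go through the Fell bundle $\mb_\al$ of $\al$. In
\cite{ab} one completes an algebra of $\mb_\al$-valued kernels, develops its
representation theory, identifies an ideal of it with $\mk(L^2(\mb_\al))$,
computes the intersections of the translates of this ideal, and builds a
partial action on $L^2(\mb_\al)$, whose continuity needs a separate argument.
Uniqueness then requires an equivalence theorem for the kernel algebras of
sub-bundles, and tensor products of partial actions. For discrete groups there
is a treatment by smash products in \cite[Chapter 28]{exbook}. The papers
\cite{af} and \cite{abf1} extend the theorem to Fell bundles by means of a
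theory of equivalence bundles.

Our approach is to drop, for a moment, the requirement that $A$ be an ideal.
Then $\al$ is always the restriction of a continuous action $\te$ on a
$C^*$-algebra $N\supseteq A$, and the subalgebras $A_t=\te_t(A)$ intersect one
another in ideals. Let $X_t\subseteq L^2(G,N)$ be the module of functions with
$\xi(r)\in A_r\cap A_t$. The algebras $X_tX_t^*$ are permuted by the diagonal
action on $N\otimes\mk(L^2(G))$, and each is an ideal of their closed sum. This
sum is the Morita enveloping algebra. Since all the objects lie in one
$C^*$-algebra with a continuous action, there are no norms to compare and no
algebraic identities to verify. Existence and uniqueness both come down to a
few inclusions between subspaces.

The embedding of $A$ in $N$ is given by a known formula. It was used by
Dokuchaev and Exel for unital algebras \cite[Theorem 4.5]{de}, by Abadie, Buss
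and Ferraro for von Neumann algebras, biduals included
\cite[Proposition 2.7]{abf2}, and recently in \cite{kks}. It also appears in
the regular representations of \cite{mc} and \cite{qr}. These works concern
discrete groups. That the topology of $G$ is no obstacle to enveloping actions
was shown, when $A$ is an ideal, by Ferraro \cite{fe}. The use of linking
algebras comes from \cite{combes} and \cite{ab}, and the action we end up with
is isomorphic to Abadie's. Our contribution is to carry out the whole proof
inside the continuous action $\te$.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the
definitions. In Section~\ref{sec:sub} we construct $(\te,N)$. In
Section~\ref{sec:main} we prove existence (\ref{thm:exist}) and uniqueness
(\ref{thm:unique}), which completes the proof of the main theorem.
Section~\ref{sec:cross} derives the companion results of \cite{ab} on partial
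actions: Takai duality (\ref{prop:takai}), the Morita equivalence of the
reduced crossed products (\ref{prop:cross}), and the description by kernels
(\ref{prop:kernels}). We do not treat the results of \cite{ab} on general Fell
bundles. No result of \cite{ab} is used. Besides Michael's selection theorem we
need only standard facts on biduals, Hilbert modules and global actions.

\section{Partial actions and Morita equivalence}\label{sec:prelim}

In this section we fix notation and recall the definitions of \cite{ab}.
Throughout, $G$ is a locally compact Hausdorff group with unit $e$, left Haar
measure $dr$, modular function $\Delta$ and left regular representation
$\lambda$. Ideals are closed and two-sided.

For subsets $S,T$ of a $C^*$-algebra, $ST$ denotes the \emph{closed linear
span} of the products $st$. Thus $IJ=I\cap J$ for ideals $I$ and $J$. If a
closed subspace $Z$ satisfies $ZZ^*Z\subseteq Z$, then equality holds, and $Z$
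is an imprimitivity bimodule between the $C^*$-algebras $ZZ^*$ and $Z^*Z$.
Conversely, an $A$--$A'$ imprimitivity bimodule $E$ lies in its linking algebra
$L=\left(\begin{smallmatrix}A&E\\E^*&A'\end{smallmatrix}\right)$, where its
inner products become $xy^*$ and $x^*y$. See \cite{rw} for these facts.

\begin{df}\label{df:pa}
A partial action of $G$ on a Banach space $E$ consists of closed subspaces
$E_t$ and surjective linear isometries $\ga_t:E_{t^{-1}}\to E_t$, for $t\in G$,
such that:
\begin{enumerate}
\item $\ga_e=id_E$, and $\ga_{st}$ extends $\ga_s\ga_t$;
\item $\{t:U\cap E_t\neq\emptyset\}$ is open for every open $U\subseteq E$;
\item $(t,x)\mapsto\ga_t(x)$ is continuous on $\{(t,x):x\in E_{t^{-1}}\}$.
\end{enumerate}
For a partial action on a $C^*$-algebra, the subspaces must be ideals and the
maps must be $*$-isomorphisms.
\end{df}

A \emph{section} is a function $f:G\to E$ with $f(t)\in E_t$ for all $t$.
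Condition (2) clearly holds if the values at $t$ of the continuous sections
span a dense subspace of $E_t$, for every $t$.

From now on $\al=(\{D_t\},\{\al_t\})$ is a partial action on a $C^*$-algebra
$A$, and $C_c(\al)$ is the space of its continuous sections of compact support.
Condition (1) implies that $\al_t(D_{t^{-1}}\cap D_s)=D_t\cap D_{ts}$
\cite[Lemma 1.2]{qr}. Condition (2) says that $t\mapsto D_t$ is lower
semicontinuous. By Michael's theorem \cite{mi}, a lower semicontinuous map from
a compact Hausdorff space to the nonempty closed convex subsets of a Banach
space has a continuous selection through any given point of its graph. Applying
this on a compact neighborhood of $t$ and multiplying by a cutoff function, we
get
\begin{equation}\label{e:sel}
\{f(t):f\in C_c(\al)\}=D_t\qquad(t\in G).
\end{equation}

Suppose that $\beta$ is a continuous action on a $C^*$-algebra $B$ and that
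$E\subseteq B$ is a closed subspace. The \emph{restriction} $\beta|_E$ consists
of the spaces $E_t=E\cap\beta_t(E)$ and the maps $\beta_t:E_{t^{-1}}\to E_t$.
It always satisfies (1) and (3). If $E=I$ is an ideal it also satisfies (2),
because $I\cap\beta_t(I)=I\beta_t(I)$ and the sections $t\mapsto a\beta_t(b)$,
with $a,b\in I$, are continuous. If moreover $\sum_t\beta_t(I)$ is dense in
$B$, then $(\beta,B)$ is called an \emph{enveloping action} of $\beta|_I$.

\begin{df}\label{df:morita}
Let $\al'=(\{D_t'\},\{\al_t'\})$ be a partial action on a $C^*$-algebra $A'$.
A Morita equivalence between $\al$ and $\al'$ is an $A$--$A'$ imprimitivity
bimodule $E$ with a partial action $\ga$ such that $E_t=D_tE=ED_t'$ and
\[
\ga_t(x)\ga_t(y)^*=\al_t(xy^*),\qquad \ga_t(x)^*\ga_t(y)=\al'_t(x^*y)
\qquad(x,y\in E_{t^{-1}}).
\]
A Morita enveloping action of $\al$ is an enveloping action of a partial action
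that is Morita equivalent to $\al$.
\end{df}

Taking inner products with the range of $\ga_t$, one sees that
$\ga_t(ax)=\al_t(a)\ga_t(x)$ and $\ga_t(xb)=\ga_t(x)\al'_t(b)$ for
$a\in D_{t^{-1}}$ and $b\in D'_{t^{-1}}$. So $\ga_t$ preserves the ternary
product $xy^*z$, and our definition agrees with \cite[5.10 and 5.16]{ab}. It
also follows that $\al$, $\ga$ and $\al'$, applied entry by entry, define a
partial action $\mu$ on the linking algebra $L$, with ideals
$L_t=\left(\begin{smallmatrix}D_t&E_t\\E_t^*&D'_t\end{smallmatrix}\right)$.
This is the \emph{linking partial action}.

\section{Partial actions as restrictions to subalgebras}\label{sec:sub}

Here we realize $\al$ as the restriction of a continuous action to a
$C^*$-subalgebra. Recall that every approximate unit of an ideal $J$ of $A$
converges $\sigma$-weakly to a central projection $p_J\in A^{**}$, and that
$J^{**}=p_JA^{**}$, $A\cap p_JA^{**}=J$ and $p_{J\cap J'}=p_Jp_{J'}$. Write
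$p_t=p_{D_t}$, and define a $*$-homomorphism $\bar\al_t:A\to p_tA^{**}$ by
\[
\bar\al_t(a)=\al_t^{**}(ap_{t^{-1}})=\lim_i\al_t(au_i),
\]
where $(u_i)$ is an approximate unit of $D_{t^{-1}}$ and the limit is
$\sigma$-weak. Let $G$ act on the $C^*$-algebra $\ell^\infty(G,A^{**})$ of all
bounded functions by $\te_t(h)(s)=h(st)$, and put
\[
\pi:A\to\ell^\infty(G,A^{**}),\qquad \pi(a)(s)=\bar\al_s(a).
\]
The $*$-homomorphism $\pi$ is injective because $\pi(a)(e)=a$. We identify $A$
with $\pi(A)$, and we let $N_\al$ be the $C^*$-algebra generated by the
subalgebras $A_t:=\te_t(A)$, $t\in G$.

\begin{prop}\label{prop:sub}
The action $\te$ is continuous on $N_\al$, and $\te|_A=\al$. That is,
$A\cap A_t=D_t$, and $\te_t=\al_t$ on $D_{t^{-1}}$.
\end{prop}
\begin{proof}
Let $a\in D_{t^{-1}}$ and $s\in G$. If $(u_i)$ is an approximate unit of
$D_{t^{-1}}\cap D_{(st)^{-1}}$, then $(\al_t(u_i))$ is one of
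$D_t\cap D_{s^{-1}}$. Hence $au_i\to ap_{(st)^{-1}}$ and
$\al_t(au_i)\to\al_t(a)p_{s^{-1}}$ $\sigma$-weakly. Passing to the limit in
$\al_{st}(au_i)=\al_s(\al_t(au_i))$ gives $\bar\al_{st}(a)=\bar\al_s(\al_t(a))$.
This says that $\te_t(a)=\al_t(a)$, and in particular $D_t\subseteq A\cap A_t$.
Conversely, if $a=\te_t(b)$ with $a,b\in A$, then evaluation at $e$ gives
$a=\bar\al_t(b)\in A\cap p_tA^{**}=D_t$.

Let $a\in A$ and $\epsilon>0$. By (2) and (3) of \ref{df:pa}, for every $t$
close enough to $e$ there is $b\in D_{t^{-1}}$ with $\norm{a-b}<\epsilon$ and
$\norm{\al_t(b)-a}<\epsilon$. Then
\[
\norm{\te_t(a)-a}\leq\norm{\te_t(a-b)}+\norm{\al_t(b)-a}<2\epsilon .
\]
So the invariant $C^*$-algebra of elements with norm continuous orbit map
contains $A$, and therefore contains $N_\al$.
\end{proof}

Thus $A_r\cap A_s=\te_s(D_{s^{-1}r})$ is an ideal of $A_s$ for all $r$ and $s$.
The product of two ideals of $A_s$ is their intersection, so
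\begin{equation}\label{e:key}
(A_r\cap A_s)(A_s\cap A_t)\subseteq A_r\cap A_t\qquad(r,s,t\in G).
\end{equation}

For uniqueness we need two more properties of $N_\al$. The proof of the first
follows the uniqueness argument in \cite[Proposition 2.7]{abf2}.

\begin{lem}\label{lem:natural}
\begin{enumerate}
\item If $(\beta,B)$ is an enveloping action of $\al$, then $id_A$ extends to
an equivariant isomorphism $B\cong N_\al$.
\item If $(\mu,L)$ is the linking partial action of a Morita equivalence
between $\al$ and $\al'$, then the inclusions of $A$ and $A'$ in $L$ extend to
equivariant inclusions of $N_\al$ and $N_{\al'}$ in $N_\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $A^{**}=pB^{**}$ with $p$ a central projection. The formula
$\phi(b)(s)=\beta_s(b)p$ defines an equivariant $*$-homomorphism
$\phi:B\to\ell^\infty(G,A^{**})$. It extends $\pi$, because
$p_s=p\,\beta_s^{**}(p)$ and so $\bar\al_s(a)=\beta_s(a)p_s=\beta_s(a)p$ for
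$a\in A$. Hence $\phi(B)=N_\al$. If $\phi(b)=0$, then $b\beta_s(A)=0$ for all
$s$, so $bB=0$ and $b=0$.

(2) If $(u_i)$ and $(v_j)$ are approximate units of $D_{s^{-1}}$ and
$D'_{s^{-1}}$, then $(u_i+v_j)$ is one of $L_{s^{-1}}$. For $a\in A$ we have
$\mu_s(a(u_i+v_j))=\al_s(au_i)$, so $\bar\mu_s(a)=\bar\al_s(a)$. Therefore the
inclusion $\ell^\infty(G,A^{**})\subseteq\ell^\infty(G,L^{**})$ restricts to
the required map. The same argument applies to $A'$.
\end{proof}

\section{Morita enveloping actions: existence and uniqueness}\label{sec:main}

We now prove the main theorem. Given a continuous action $\te$ on a
$C^*$-algebra $N$, we work in the $C^*$-algebra
\[
N\otimes\mk(L^2(G)\oplus\C)=
\begin{pmatrix}N\otimes\mk(L^2(G))&L^2(G,N)\\ L^2(G,N)^*&N\end{pmatrix},
\]
where $L^2(G,N)$ is the usual Hilbert $N$-module and $N$ is identified with the
lower right corner. This algebra carries the continuous action
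$\te\otimes\Ad(\lambda\oplus1)$, which we also call $\te$. For
$\xi,\eta\in C_c(G,N)$ and $n\in N$ we have
\[
(\xi n)(r)=\xi(r)n,\qquad \xi^*\eta=\int_G\xi(r)^*\eta(r)\,dr,\qquad
\te_t(\xi)(r)=\te_t\big(\xi(t^{-1}r)\big).
\]
If $\xi:G\to N$ is continuous and $\varphi\in C_c(G)$ runs through unit vectors
of $L^2(G)$ whose supports shrink to $e$, then
\begin{equation}\label{e:peak}
(\varphi\xi)^*(\varphi\xi)\longrightarrow\xi(e)^*\xi(e).
\end{equation}

\subsection{Existence}
Take $N=N_\al$, and let $X_t$ be the closure in $L^2(G,N_\al)$ of
\[
X_t^c=\{\xi\in C_c(G,N_\al):\ \xi(r)\in A_r\cap A_t\text{ for all }r\in G\}.
\]
Put $X=X_e$ and $K_t=X_tX_t^*$, and let $K$ be the closure of $\sum_tK_t$ in
$N_\al\otimes\mk(L^2(G))$. Note that $X_e^c=C_c(\al)$ and $\te_s(X_t)=X_{st}$.

\begin{thm}\label{thm:exist}
Every partial action $\al$ on a $C^*$-algebra has a Morita enveloping action.
Namely, $(\te,K)$ is an enveloping action of $\te|_{K_e}$, and $(X,\te|_X)$ is
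a Morita equivalence between $\te|_{K_e}$ and $\al$.
\end{thm}
\begin{proof}
Applying \eqref{e:key} pointwise, we get
\begin{equation}\label{e:X}
X_s^*X_t\subseteq A_s\cap A_t,\qquad X_s(A_s\cap A_t)\subseteq X_t .
\end{equation}
Hence $K_sK_t\subseteq X_s(A_s\cap A_t)X_t^*\subseteq K_t$. As each $K_t$ is
self-adjoint, $K$ is a $C^*$-algebra in which each $K_t=\te_t(K_e)$ is an
ideal. So $(\te,K)$ is an enveloping action of $\te|_{K_e}$.

By \eqref{e:X} we have $XA\subseteq X$ and $X^*X\subseteq A$. By \eqref{e:sel}
and \eqref{e:peak}, $X^*X$ contains $a^*a$ for every $a\in A$. So $X^*X=A$, and
$X$ is a $K_e$--$A$ imprimitivity bimodule.

It remains to match the domains. By \eqref{e:X}, both $XD_t$ and $X_tD_t$ lie
in $X\cap X_t$. Conversely, if $\xi\in X\cap X_t$ then $\xi^*\xi\in D_t$, so
$\xi=\lim\xi u_i$ for an approximate unit $(u_i)$ of $D_t$. Thus
\[
X\cap X_t=XD_t=X_tD_t .
\]
In particular $\te|_X$ is a partial action: condition (2) of \ref{df:pa}
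follows from \eqref{e:sel}, using the continuous sections $t\mapsto\xi f(t)$
with $\xi\in X$ and $f\in C_c(\al)$. Moreover,
\[
K_e\cap K_t=K_eK_t\subseteq XD_tX_t^*=(X\cap X_t)(X\cap X_t)^*
\subseteq K_e\cap K_t .
\]
So $K_e\cap K_t=XD_tX^*$, and $(K_e\cap K_t)X=XD_t$. The two identities in
\ref{df:morita} hold because all three partial actions are restrictions of
$\te$.
\end{proof}

\begin{ex}
If $\al$ is global, then $N_\al=A$ and $K=A\otimes\mk(L^2(G))$, with the action
$\al\otimes\Ad\lambda$. If $G$ is discrete, then $K$ is the closure of the
finitely supported matrices with $(r,s)$ entry in $A_r\cap A_s$, and $K_e$
consists of those elements of $K$ whose entries lie in $A$.
\end{ex}

\subsection{Uniqueness}
Let $(\beta,B)$ be any Morita enveloping action of $\al$. Thus there are an
ideal $I$ of $B$, with $\sum_t\beta_t(I)$ dense in $B$, and a Morita
equivalence $(E,\ga)$ between $\al$ and $\beta|_I$. Let $\mu$ be its linking
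partial action. By Lemma~\ref{lem:natural}, the system $(\te,N_\mu)$ contains
both $(\te,N_\al)$ and $(\beta,B)$. It also contains $E$, with $EE^*=A$ and
$E^*E=I$.

\begin{lem}\label{lem:E}
In $N_\mu$ we have $EB=E$ and $E\te_t(E)^*=\te_t(E)E^*=D_t$ for all $t\in G$.
\end{lem}
\begin{proof}
Since $E=EI$, we have $EB=EIB=E$. Put $J_t=I\cap\beta_t(I)=I\beta_t(I)$. Then
$\te_t(E)J_t=\te_t(EJ_{t^{-1}})=\ga_t(EJ_{t^{-1}})=EJ_t$. Therefore
\[
E\te_t(E)^*=EI\beta_t(I)\te_t(E)^*=EJ_t\te_t(E)^*=EJ_tE^*=D_tEE^*=D_t .
\]
The other equality follows by taking adjoints.
\end{proof}

\begin{thm}\label{thm:unique}
Every Morita enveloping action $(\beta,B)$ of $\al$ is Morita equivalent to
$(\te,K)$. Hence any two Morita enveloping actions of $\al$ are Morita
equivalent.
\end{thm}
\begin{proof}
We work in $N_\mu\otimes\mk(L^2(G)\oplus\C)$. This algebra contains
$N_\al\otimes\mk(L^2(G)\oplus\C)$, and so it contains $X$ and $K$. Let $Y$ be
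the closure of
\[
\{\xi\in C_c(G,N_\mu):\ \xi(r)\in\te_r(E)\text{ for all }r\in G\}.
\]
Then $Y$ is $\te$-invariant, $YB\subseteq Y$ and $Y^*Y\subseteq B$. Applying
\eqref{e:peak} to $\xi(r)=\te_r(x)$ shows that $x^*x\in Y^*Y$ for all $x\in E$.
So the invariant space $Y^*Y$ contains $I$, and therefore $Y^*Y=B$.

Lemma~\ref{lem:E} gives $\te_r(E)E^*=D_r$, and hence
$D_rE=\te_r(E)I\subseteq\te_r(E)$. Thus $YE^*\subseteq X$ and $XE\subseteq Y$.
Consequently
\[
YIY^*=(YE^*)(YE^*)^*\subseteq K_e=XAX^*=(XE)(XE)^*\subseteq YY^*.
\]
Apply $\te_t$ and sum over $t$. We obtain
$YY^*=YBY^*\subseteq K\subseteq YY^*$. So $Y$ is a $K$--$B$ imprimitivity
bimodule, and $\te|_Y$ makes it a Morita equivalence between $(\te,K)$ and
$(\beta,B)$.

The last assertion follows because Morita equivalence of global actions is an
equivalence relation \cite{combes}: if $Y'$ is the bimodule obtained from a
second Morita enveloping action, take $Y^*\otimes_KY'$ with the diagonal
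action.
\end{proof}

\section{Takai duality, crossed products and kernels}\label{sec:cross}

The main theorem is now proved. In this final section we show that the same
construction gives the results that accompany it in \cite{ab}. We use the
following standard approximation lemma.

\begin{lem}\label{lem:pou}
Let $N$ be a Banach space, $n\in\{1,2\}$, and $F$ a subspace of $C_c(G^n,N)$
that is stable under multiplication by $C_c(G)$ in each variable. Suppose that
$k\in C_c(G^n,N)$ satisfies $k(\omega)\in\overline{\{h(\omega):h\in F\}}$ for
all $\omega$. Then $k$ is a uniform limit of elements of $F$ supported in a
fixed compact set.
\end{lem}
\begin{proof}
We take $n=2$, the case $n=1$ being the same. Let $k$ be supported in $Q^2$,
with $Q$ compact. Each point of $Q^2$ has a neighborhood on which some element
of $F$ is within $\epsilon$ of $k$. Choose finitely many $\varphi_i\geq0$ in
$C_c(G)$, supported in a fixed compact neighborhood of $Q$, with
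$\sum\varphi_i\leq1$ and equality on $Q$. Take their supports so small that on
the support of each $\varphi_i\otimes\varphi_j$ some $h_{ij}\in F$ is within
$\epsilon$ of $k$. Then $\sum(\varphi_i\otimes\varphi_j)h_{ij}\in F$ is within
$\epsilon$ of $k$ everywhere.
\end{proof}

\subsection{The regular representation}
By \ref{prop:sub}, the Fell bundle $\mb_\al$ of \cite{extwist} has the
operations $(a\delta_t)(b\delta_s)=a\te_t(b)\delta_{ts}$ and
$(a\delta_t)^*=\te_{t^{-1}}(a^*)\delta_{t^{-1}}$. So its section algebra
$C_c(\al)$ is a $*$-subalgebra of the convolution algebra $C_c(G,N_\al)$ of
$\te$. The Hilbert $A$-module $L^2(\mb_\al)$ is the completion of $C_c(\al)$
for the inner product $\int_G\te_{r^{-1}}(g(r)^*h(r))\,dr$. By definition,
$A\rtimes_{\al,r}G$ is the closure of $C_c(\al)$ acting on $L^2(\mb_\al)$ by
left convolution.

The formula $(Wg)(r)=\Delta(r)^{-1/2}\te_r(g(r^{-1}))$ defines a unitary
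$W:L^2(\mb_\te)\to L^2(G,N_\al)$ that carries $L^2(\mb_\al)$ onto $X$. It turns
convolution by $f$ into the operator
\[
(T_f\xi)(r)=\int_G\Delta(r^{-1}s)^{1/2}\,\te_r\big(f(r^{-1}s)\big)\,\xi(s)\,ds,
\]
which commutes with every $\te_t$. Let $R$ be the closure of
$\{T_f:f\in C_c(\al)\}$ in $\ml(L^2(G,N_\al))$. Thus $R$ is the closure of
$C_c(\al)$ in $N_\al\rtimes_{\te,r}G$, and restriction to $X$ maps $R$ onto
$A\rtimes_{\al,r}G$. We let $C_0(G)$ act on $L^2(G,N_\al)$ by multiplication.

Let $K^c$ be the space of kernels $k\in C_c(G^2,N_\al)$ with
$k(r,s)\in A_r\cap A_s$ for all $r,s$. By \eqref{e:key} it is a $*$-algebra of
integral operators on $L^2(G,N_\al)$, and
$\norm{k}\leq\norm{k}_2:=(\iint\norm{k(r,s)}^2\,dr\,ds)^{1/2}$. For
$\xi,\eta\in X_t^c$ the operator $\xi\eta^*$ has the kernel $\xi(r)\eta(s)^*$.
By \eqref{e:key} again, these kernels span an algebraic $*$-ideal $K_t^c$ of
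$K^c$.

\begin{lem}\label{lem:dense}
Both $\sum_tK_t^c$ and the span of
$\{T_f\varphi:f\in C_c(\al),\ \varphi\in C_c(G)\}$ are $\norm{\cdot}_2$-dense
subspaces of $K^c$. Consequently $K=\overline{K^c}=R\,C_0(G)$.
\end{lem}
\begin{proof}
By \eqref{e:sel}, the values at $r$ of the elements of $X_t^c=\te_t(X_e^c)$
fill $A_r\cap A_t$. So the values at $(r,s)$ of the elements of $K_r^c$ are
dense in $A_r(A_r\cap A_s)=A_r\cap A_s$, and \ref{lem:pou} applies to
$\sum_tK_t^c$. The kernel of $T_f\varphi$ is
$\Delta(r^{-1}s)^{1/2}\te_r(f(r^{-1}s))\varphi(s)$. The values of these kernels
at $(r,s)$ fill $\te_r(D_{r^{-1}s})=A_r\cap A_s$, so \ref{lem:pou} applies to
their span in the coordinates $(r^{-1}s,s)$.
\end{proof}

\subsection{Takai duality}
The dual coaction on $A\rtimes_{\al,r}G$ is $\delta(x)=w(x\otimes1)w^*$, where
$w$ is the unitary on $L^2(\mb_\al)\otimes L^2(G)$ given by
$(w\zeta)(r,s)=\zeta(r,r^{-1}s)$. The crossed product
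$A\rtimes_{\al,r}G\rtimes_{\delta,r}\hat G$ is the closed span of the operators
$\delta(x)(1\otimes\varphi)$ with $\varphi\in C_0(G)$. The dual action
$\hat\delta_t$ replaces $\varphi$ by $\varphi(\,\cdot\,t)$.

\begin{prop}[{cf.\ \cite[9.1]{ab}}]\label{prop:takai}
The systems $(\te,K)$ and
$(\hat\delta,A\rtimes_{\al,r}G\rtimes_{\delta,r}\hat G)$ are isomorphic. In
particular, $\hat\delta$ is a Morita enveloping action of $\al$.
\end{prop}
\begin{proof}
By \eqref{e:X} we have $KX\subseteq X$. So $\sigma(k)(s)=\te_s(k)|_X$ defines a
$*$-homomorphism
\[
\sigma:K\to C_b(G,\ml(X))\subseteq\ml(X\otimes L^2(G)).
\]
If $\sigma(k)=0$, then $kX_t=0$ for all $t$, so $kK=0$ and $k=0$.

Put $\check\varphi(r)=\varphi(r^{-1})$. Then $\te_s(T_f\check\varphi)$ is $T_f$
times multiplication by $r\mapsto\varphi(r^{-1}s)$. On the other hand,
$w^*(1\otimes\varphi)w$ is multiplication by $\varphi(rs)$, which $W\otimes1$
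turns into multiplication by $\varphi(r^{-1}s)$. Hence conjugation by
$(W\otimes1)w^*$ carries $\delta(f)(1\otimes\varphi)$ to
$\sigma(T_f\check\varphi)$. By \ref{lem:dense} it carries the crossed product
onto $\sigma(K)$. Finally, replacing $\varphi$ by $\varphi(\,\cdot\,t)$
replaces $T_f\check\varphi$ by $\te_t(T_f\check\varphi)$.
\end{proof}

\subsection{Morita equivalence of the reduced crossed products}

\begin{prop}[{cf.\ \cite[5.17]{ab}}]\label{prop:cross}
If $(\beta,B)$ is a Morita enveloping action of $\al$, then $A\rtimes_{\al,r}G$
and $B\rtimes_{\beta,r}G$ are Morita equivalent.
\end{prop}
\begin{proof}
First, the restriction map $R\to A\rtimes_{\al,r}G$ is an isomorphism. Indeed,
suppose that $T\in R$ vanishes on $X$. As $T$ commutes with $\te$, it vanishes
on every $X_t$, so $TK=0$. By \ref{lem:dense} we have $\varphi T^*\in K$, and
thus $T\varphi T^*=0$, for all $\varphi\in C_0(G)$. Hence $T=0$.

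Now let $E$, $I$ and $N_\mu$ be as in \ref{lem:E}. Reduced crossed products by
global actions preserve equivariant inclusions, so $N_\mu\rtimes_{\te,r}G$
contains $R$ and $B\rtimes_{\beta,r}G$. Let $U_t$ be the canonical unitary
multipliers of $N_\mu\rtimes_{\te,r}G$, and let $C$ be the closure of
$\{\int\varphi(t)U_t\,dt:\varphi\in C_c(G)\}$. Then
$B\rtimes_{\beta,r}G=BC=CB$.

Put $Z=EC$. Since $CU_t=C$, we have $Z^*Z=CIC=C\beta_t(I)C$ for every $t$.
Therefore $Z^*Z=CBC=B\rtimes_{\beta,r}G$ and $ZZ^*Z=EBC=Z$. The algebra
$ZZ^*=ECE^*$ is the closed span of the functions
$t\mapsto\varphi(t)x\te_t(y)^*$, with $x,y\in E$ and $\varphi\in C_c(G)$. By
\ref{lem:E} and \ref{lem:pou}, these functions span an $L^1$-dense subspace of
$C_c(\al)$. So $ZZ^*=R$, and $Z$ is the required imprimitivity bimodule.
\end{proof}

\subsection{Comparison with the algebra of kernels}
In our notation, Abadie's algebra $\Bbbk_c(\mb_\al)$ consists of the
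$k\in C_c(G^2,A)$ with $k(r,s)\in D_{rs^{-1}}$. Its operations are
\[
(k*k')(r,s)=\int_Gk(r,t)\,\te_{rt^{-1}}(k'(t,s))\,dt,\qquad
k^*(r,s)=\te_{rs^{-1}}(k(s,r))^*,
\]
and its natural action is $\check\al_t(k)(r,s)=\Delta(t)k(rt,st)$. The algebra
$\Bbbk(\mb_\al)$ is the enveloping $C^*$-algebra of the completion of
$\Bbbk_c(\mb_\al)$ for $\norm{\cdot}_2$.

\begin{prop}[{cf.\ \cite[7.3]{ab}}]\label{prop:kernels}
The systems $(\check\al,\Bbbk(\mb_\al))$ and $(\te,K)$ are isomorphic.
\end{prop}
\begin{proof}
Send $k$ to the kernel $\Delta(rs)^{-1/2}\te_r(k(r^{-1},s^{-1}))$. Direct
substitution shows that this is an equivariant $*$-isomorphism of
$\Bbbk_c(\mb_\al)$ onto $K^c$ that preserves $\norm{\cdot}_2$. We identify the
two algebras. By \ref{lem:dense} we get an equivariant surjection
$q:\Bbbk(\mb_\al)\to K$.

Let $\norm{\cdot}_u$ be the norm of $\Bbbk(\mb_\al)$, and let
$k=\sum_i\xi_i\eta_i^*\in K_t^c$ be self-adjoint. Since
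$k^{n+2}=\sum_{i,j}\xi_i(\eta_i^*k^n\xi_j)\eta_j^*$, there is a constant $c$,
independent of $n$, such that
\[
\norm{k}_u^{n+2}\leq\norm{k^{n+2}}_2\leq c\,\norm{q(k)}^n .
\]
Letting $n\to\infty$ gives $\norm{k}_u\leq\norm{q(k)}$. By the $C^*$-identity,
$q$ is isometric on all of $K_t^c$, and hence on its closure, which is an ideal
of $\Bbbk(\mb_\al)$. So $\ker q$ annihilates every $K_t^c$. By \ref{lem:dense}
these have dense sum, so $\ker q=0$.
\end{proof}

Under this isomorphism the ideal $I(\mb_\al)$ of \cite{ab} becomes $K_e$.
Likewise $W$ turns Abadie's partial action $(\ga_tg)(r)=\Delta(t)^{1/2}g(rt)$
on $L^2(\mb_\al)$ into $\te|_X$. So Theorem~\ref{thm:exist} also recovers the
explicit form of \cite[7.3]{ab}.

\end{document}
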